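\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A Short Proof for a Pencil of Curves]{A Short Proof of the Uniform Mordell--Lang Bound for a Pencil of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 11G50, 14G05, 14H40}

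\begin{abstract}
Dimitrov, Gao, and Habegger proved that, in a one-parameter family of curves of genus at least $2$ over a number field, each fiber of large height meets a subgroup of rank $\rho$ of its Jacobian in at most $c^{1+\rho}$ points. We give a short proof. The lower bound for N\'eron--Tate distances behind the theorem is derived from scratch, by differentiating abelian integrals on one coordinate disc and comparing two intersection numbers. No o-minimality, monodromy, functional transcendence, or Arakelov theory enters this derivation, and Mumford's Inequality is not needed for the count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Faltings's Theorem \cite{Faltings}, a smooth projective curve $C$ of genus $g\ge 2$ over a number field $k$ has finitely many rational points. The later proof by Vojta \cite{Vojta} lends itself to counting them, as was done by Bombieri \cite{Bombieri}, de Diego \cite{deDiego}, and R\'emond \cite{RemondCount}. The method is most efficient for points whose N\'eron--Tate height is large compared to a height of $C$. Their number is at most exponential in the Mordell--Weil rank of the Jacobian $\Jac(C)$. For the other points, the classical estimates get worse as the height of $C$ grows. Mazur \cite[page~234]{Mazur} had asked for a bound free of this defect, and Dimitrov, Gao, and Habegger \cite{DGH1} obtained one in every one-parameter family.

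To state their result, fix a smooth, geometrically irreducible curve $S$ over $k$. An immersion of $S$ into projective space gives an absolute logarithmic Weil height $h\colon S(\overline k)\to\IR$.

\begin{theorem}[Dimitrov--Gao--Habegger]\label{thm:main}
Let $\pi\colon\cC\to S$ be a smooth morphism of geometrically irreducible, quasi-projective varieties over $k$, whose fibers $\cC_s$ are geometrically irreducible projective curves of genus $g\ge2$. There is a constant $c\ge1$, depending only on the family and on $h$, such that
\[
\#\{P\in\cC_s(\overline k) : P-O\in\Gamma\}\le c^{1+\rho}
\]
for all $s\in S(\overline k)$ with $h(s)\ge c$, all $O\in\cC_s(\overline k)$, and all subgroups $\Gamma\subseteq\Jac(\cC_s)(\overline k)$ of finite rank $\rho$.
\end{theorem}

Only finitely many $s$ of bounded degree have $h(s)<c$. Applying Theorem~\ref{thm:fixed} below to these, one recovers the following consequence, also from \cite{DGH1}.

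\begin{corollary}
Let $k'/k$ be a finite extension, let $s\in S(k')$, and let $\rho$ be the rank of $\Jac(\cC_s)(k')$. Then $\#\cC_s(k')\le c^{1+\rho}$, where $c$ depends only on the family and on $[k':k]$.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is a gap principle: in a non-isotrivial family, a subset of $\cC_s(\overline k)$ whose N\'eron--Tate diameter is small compared to $h(s)^{1/2}$ has bounded cardinality. In \cite{DGH1} this comes from the height inequality of Gao and Habegger \cite{GH}, whose proof uses o-minimal point counting and monodromy, and from a study of the locus where that inequality fails. Cantat, Gao, Habegger, and Xie \cite{CGHX} gave a dynamical approach to the underlying geometric problem.

Several other proofs are now known, all of which yield more than Theorem~\ref{thm:main}. Dimitrov, Gao, and Habegger \cite{DGH2} treated all curves of genus $g$ at once, using a non-degeneracy theorem that Gao \cite{Gao} had deduced from the mixed Ax--Schanuel Theorem. K\"uhne \cite{Kuehne} removed the condition on the height by equidistribution. Yuan \cite{Yuan} gave a proof with adelic line bundles, based on work of Zhang, Cinkir, and de Jong on the admissible canonical bundle. Yu, Yuan, and Zhou \cite{YYZ} found explicit constants through uniform estimates for Green functions. Lin, Lu, and Yap \cite{LLY} derived height gaps from Arakelov theory over globally valued fields.

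Our aim is to show that, for a pencil, the gap principle needs none of these tools. The main step is Lemma~\ref{lem:betti}, which says that the Betti coordinates of $(P_1-P_0,P_2-P_0)$ have maximal rank as the parameter $s$ and the points $P_0,P_1,P_2\in\cC_s$ vary. This statement is contained in the results of \cite{Gao} and \cite{Yuan}, but the local proof given here appears to be new. If the rank were not maximal, then certain lines in $\IC^g$, indexed by a local coordinate $z$ on one fiber, would have a common point. Differentiating with respect to $\overline z$ shows that the period matrix would then be stationary.

Much of the surrounding strategy is borrowed. The use of three points and the final covering by balls come from \cite{DGH1}. The passage from the Betti rank to a height inequality, through multiplication by $N$ and Siu's criterion, is that of \cite{DGH2}, as is the use of B\'ezout's Theorem on a product set. Here this passage takes a page, since any K\"ahler form can replace the Betti form, and since over a curve the mixed intersection number can be read off on one fiber. The formula for the differential of the Betti map, and the device of separating holomorphic from antiholomorphic variables, occur in work of Andr\'e, Corvaja, and Zannier \cite{ACZ}, who combine them with monodromy. See also Fassina \cite{Fassina} for infinitesimal rank computations on the moduli space of pointed curves. Finally, our gap principle has an extra term like the one in \cite[Theorem~1.1]{Yuan}. It costs a few lines and replaces Mumford's Inequality.

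Beyond textbook material we quote two results, both published in 2000 and both about a single curve. They are R\'emond's form of Vojta's Inequality and, for isotrivial families only, his bound for a fixed curve. Both are used in \cite{DGH1} for the same purposes. Neither plays a role in our proof of the gap principle in \S\ref{sec:betti} and \S\ref{sec:gap}.

\section{A review of heights and of Vojta's Inequality}\label{sec:review}

This section collects standard facts. We identify $\overline k$ with $\Qbar\subseteq\IC$. Varieties and their points are taken over $\Qbar$, except in analytic arguments. We write $h$ for the Weil height on any projective space. Constants implied by $\ll$, $\gg$, and $O(\cdot)$ never depend on the points involved.

\begin{lemma}\label{lem:finite}
Let $\varphi$ and $\psi$ be morphisms from an irreducible variety $X$ to projective spaces, with $\dim\varphi(X)=\dim X$. Then $h(\psi(x))\ll 1+h(\varphi(x))$ on a dense Zariski open subset of $X$.
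\end{lemma}
\begin{proof}
Each affine coordinate of $\psi$ is a root of a monic polynomial whose coefficients are rational functions of $\varphi$. The height of a root of a monic polynomial of given degree is bounded linearly in the heights of the coefficients.
\end{proof}

Let $A\subseteq\IP^n$ be a projectively normal abelian variety on which $\cO(1)$ is symmetric. We write $|x|^2=\lim_m 4^{-m}h(2^mx)$ for the N\'eron--Tate height and $\langle\cdot,\cdot\rangle$ for the bilinear form with $\langle x,x\rangle=|x|^2$. If $\Gamma\subseteq A(\Qbar)$ is a subgroup of finite rank, this form makes $\Gamma\otimes\IR$ a Euclidean space.

Here are the two results that we quote. The first is the case of curves in \cite[Th\'eor\`eme~1.2]{RemondVojta}. The second is a special case of \cite[Th\'eor\`eme~1.2]{RemondCount}.

\begin{theorem}[Vojta, R\'emond]\label{thm:vojta}
Let $C\subseteq A\subseteq\IP^n$ be a smooth irreducible projective curve of genus at least $2$. Let $H\ge1$ be an upper bound for the height of the Chow form of $C$, for the height of a system of bihomogeneous forms describing the addition on $A$ as in \cite[\S5]{RemondVojta}, and for $\sup_{x\in A(\Qbar)}\bigl|h(x)-|x|^2\bigr|$. There is $\kappa_0\ge1$, depending only on $n$ and $\deg C$, such that all $P,Q\in C$ with
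\[
|P|^2>\kappa_0H\quad\text{and}\quad\langle P,Q\rangle\ge(1-1/\kappa_0)|P||Q|
\]
satisfy $|Q|\le\kappa_0|P|$.
\end{theorem}

\begin{theorem}[R\'emond]\label{thm:fixed}
Let $C$ be a smooth irreducible projective curve of genus at least $2$, embedded in $\Jac(C)$ by means of a base point. There is a constant $c\ge1$, depending on $C$ and the base point, such that $\#(C(\Qbar)\cap\Gamma)\le c^{1+\rho}$ for all subgroups $\Gamma\subseteq\Jac(C)(\Qbar)$ of finite rank $\rho$.
\end{theorem}

Next we prepare the family. In proving Theorem~\ref{thm:main} we may delete finitely many points of $S$, as they violate $h(s)\ge c$ once $c$ is large. We may also pull the family back along a non-constant morphism of curves $S'\to S$ and use the height $h\circ t$, for any non-constant function $t$ on $S'$. Indeed, by Lemma~\ref{lem:finite}, all but finitely many $s$ have a preimage $s'$ with $h(s)\ll1+h(t(s'))$. Choose $S'$ so that the generic fiber acquires a rational point, embed its Jacobian in projective space, and shrink the base. We may thus assume the following.
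\begin{enumerate}
\item[(a)] There is a finite \'etale morphism $t\colon S\to V$ onto an open subset $V$ of the affine line, and $h(s)=h(t(s))$. In particular, $S$ is affine.
\item[(b)] The morphism $\pi$ is projective and has a section, which we use to embed $\cC$ in the relative Jacobian $\cJ\to S$.
\item[(c)] The scheme $\cJ$ is closed in $\IP^n\times S$. Each fiber $\cJ_s$ is embedded by the complete linear system of the fourth power of a symmetric ample line bundle, and so is projectively normal.
\end{enumerate}
By flatness, the degree of $\cC_s\subseteq\IP^n$ does not depend on $s$.

Part (i) of the next lemma is the Silverman--Tate estimate \cite{Silverman}. Statements like part (ii) go back to de Diego \cite{deDiego}.

\begin{lemma}\label{lem:family}
After shrinking $V$ and $S$, there are constants $c_0\ge1$ and $\kappa\ge2$ such that the following hold for all $s\in S$.
\begin{enumerate}
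\item[(i)] We have $\bigl|h(x)-|x|^2\bigr|\le c_0(1+h(s))$ for all $x\in\cJ_s$.
\item[(ii)] Suppose $h(s)\ge1$. If $P,Q\in\cC_s$ satisfy $|P|^2>\kappa h(s)$ and $\langle P,Q\rangle\ge(1-1/\kappa)|P||Q|$, then $|Q|\le\kappa|P|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The value at $s$ of a fixed element of $\Qbar(S)$ has height $\ll1+h(s)$. On the generic fiber of $\cJ$, doubling is given by quartic forms over $\Qbar(S)$ with no common zero there. By the Nullstellensatz, some power of each coordinate is a combination of these forms modulo the ideal of that fiber. These identities specialize at all but finitely many $s$ and give $|h(2x)-4h(x)|\ll1+h(s)$ on $\cJ_s$. Tate's telescoping sum now yields (i).

The addition forms and the Chow form of the generic curve also specialize at all but finitely many $s$. So Theorem~\ref{thm:vojta} applies to $\cC_s\subseteq\cJ_s$ with $H\ll1+h(s)$, which gives (ii).
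\end{proof}

\section{A lemma on abelian integrals}\label{sec:betti}

Put $X=\cC\times_S\cC\times_S\cC$ and $\cA=\cJ\times_S\cJ$. The variety $X$ is smooth and irreducible of dimension $4$. We will study the Faltings--Zhang morphism
\[
\delta\colon X\to\cA,\qquad (P_0,P_1,P_2)\mapsto(P_1-P_0,P_2-P_0).
\]

Let $\Delta\subseteq S(\IC)$ be a small open disc with coordinate $t$, and fix a symplectic basis for the homology of the curves above $\Delta$. Let $\eta$ be the column vector of the $g$ normalized holomorphic differentials and let $\tau(t)$ be the period matrix. Both vary holomorphically with $t$, and $\im\tau$ is invertible. The Jacobian above $t$ is $\IC^g/(\IZ^g+\tau(t)\IZ^g)$, and $P-Q$ is the class of $\int_Q^P\eta$.

Every $u\in\IC^g$ can be written uniquely as
\begin{equation}\label{eq:betti}
u=a+\tau(t)b\quad\text{with}\quad a,b\in\IR^g,\qquad\text{and then}\quad b=(\im\tau(t))^{-1}\im u.
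\end{equation}
The \emph{Betti coordinates} $(a,b)$, taken on both factors of $\cA$, define a smooth map $\beta\colon\cA_\Delta\to(\IR/\IZ)^{4g}$ on the part of $\cA(\IC)$ above $\Delta$. It satisfies $\beta(Nx)=N\beta(x)$ for all integers $N$.

We call the family \emph{isotrivial} if $\tau$ is constant on every such disc.

\begin{lemma}\label{lem:betti}
Suppose the family is not isotrivial. Then, for a suitable $\Delta$, the differential of $\beta\circ\delta$ is injective at some point of $X(\IC)$ above $\Delta$.
\end{lemma}
\begin{proof}
Choose $t_0\in\Delta$ with $\tau'(t_0)\ne0$. After shrinking $\Delta$ around $t_0$, there is a chart of $\cC(\IC)$ with coordinates $(t,z)\in\Delta\times D$, where $D$ is a disc around $0$. Let $u(t,z)=\int_0^z\eta$, integrated within the chart along the fiber above $t$. This function is holomorphic. Define $a(t,z)$ and $b(t,z)$ by \eqref{eq:betti}. Differentiating $u=a+\tau b$ at a point $(t_0,z)$ gives
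\begin{equation}\label{eq:diff}
\dd a+\tau(t_0)\,\dd b=f(z)\,\dd z+w(z)\,\dd t,
\end{equation}
where
\[
f(z)=\frac{\partial u}{\partial z}(t_0,z),\qquad
w(z)=\frac{\partial u}{\partial t}(t_0,z)-B\im u(t_0,z),
\]
and $B=\tau'(t_0)(\im\tau(t_0))^{-1}$ is a non-zero matrix.

On the fiber above $t_0$ we have $\eta=f(z)\,\dd z$. The canonical system has no base points, so $f$ vanishes nowhere. The $g$ entries of $f$ are linearly independent functions, so the values of $f$ span $\IC^g$, and so do the derivatives $f^{(l)}(0)$ for $l\ge0$.

We claim that no point of $\IC^g$ lies on all the affine lines
\[
\ell(z)=w(z)+\IC f(z),\qquad z\in D.
\]
Suppose $p$ does. Then $(w(z)-p)\wedge f(z)=0$ in $\bigwedge^2\IC^g$ for all $z$. The function $f$ is holomorphic and $\partial w/\partial\overline z=B\overline f/(2\sqrt{-1})$. So applying $\partial/\partial\overline z$ gives
\[
B\overline{f(z)}\wedge f(z)=0\qquad\text{for all }z\in D.
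\]
Differentiate $m$ times in $\overline z$ and $l$ times in $z$ to get $B\overline{f^{(m)}(0)}\wedge f^{(l)}(0)=0$ for all $l,m\ge0$. Hence $Bx\wedge y=0$ for all $x,y\in\IC^g$. As $g\ge2$ this forces $B=0$, a contradiction. The claim follows.

Now choose $z_0,z_1\in D$ with $f(z_0)$ and $f(z_1)$ linearly independent. The lines $\ell(z_0)$ and $\ell(z_1)$ share at most one point. By the claim there is $z_2\in D$ with
\begin{equation}\label{eq:lines}
\ell(z_0)\cap\ell(z_1)\cap\ell(z_2)=\emptyset.
\end{equation}
Let $(\dot t,\dot z_0,\dot z_1,\dot z_2)\in\IC^4$ be a tangent vector to $X(\IC)$ at $(t_0,z_0,z_1,z_2)$ that is killed by $\dd(\beta\circ\delta)$. This means that $(\dd a,\dd b)$ takes the same value on the three vectors $(\dot t,\dot z_j)$. By \eqref{eq:diff}, the vectors
\[
\dot z_jf(z_j)+\dot t\,w(z_j),\qquad j=0,1,2,
\]
are equal. If $\dot t\ne0$, then dividing by $\dot t$ contradicts \eqref{eq:lines}. So $\dot t=0$. Then $\dot z_0=\dot z_1=0$ by linear independence, and $\dot z_2=0$ because $f(z_2)\ne0$.
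\end{proof}

\section{A pencil of curves: separating algebraic points}\label{sec:gap}

Throughout this section the family is not isotrivial. We prove the following gap principle.

\begin{proposition}\label{prop:gap}
There is a constant $c_2\ge1$ such that, if $h(s)\ge c_2$, then every set $\Sigma\subseteq\cC_s(\Qbar)$ with more than $c_2$ elements contains points $P$ and $Q$ with
\[
h(s)+|P|^2\le c_2|P-Q|^2.
\]
\end{proposition}

\subsection{Two intersection numbers}
Let $\iota\colon\cA\to\IP^n\times\IP^n\times\IP^1$ send a point $(x_1,x_2)$ above $s$ to $(x_1,x_2,t(s))$. Its differential is everywhere injective since $t$ is \'etale. So the sum of the three Fubini--Study forms, normalized to represent $\cO(1,1,1)$, pulls back to a K\"ahler form $\omega$ on $\cA(\IC)$.

For an integer $N\ge1$ put $\varphi_N=\iota\circ(N\delta)$. Taking the closure of its graph, we find an irreducible projective variety $X_N$ that contains $X$ as a dense open subset and to which $\varphi_N$ extends. On $X_N$ we have the globally generated line bundles
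\[
L_N=\varphi_N^*\cO(1,1,1)\quad\text{and}\quad F_N=\varphi_N^*\cO(0,0,1).
\]
Fix a point of $V$ and let $Y$ be the fiber of $X_N\to\IP^1$ above it, so that $F_N\cong\cO(Y)$. Since $X$ is proper over $V$, it is the whole preimage of $V$ in $X_N$. Hence $Y$ is a disjoint union of finitely many threefolds $\cC_s^3$ and does not depend on $N$.

\begin{lemma}\label{lem:degrees}
We have $(L_N^3\cdot Y)\ll N^6$ and $(L_N^4)\gg N^8$, with positive implied constants independent of $N$.
\end{lemma}
\begin{proof}
On $\cJ_s$ we have $[N]^*\cO(1)\cong\cO(N^2)$ by symmetry. So $L_N|_Y\cong(L_1|_Y)^{\otimes N^2}$ and $(L_N^3\cdot Y)=N^6(L_1^3\cdot Y)$.

For the second estimate we use
\[
(L_N^4)=\int_{X(\IC)}\bigl((N\delta)^*\omega\bigr)^{4},
\]
where the integrand is non-negative. By Lemma~\ref{lem:betti} there is a closed coordinate ball $U\subseteq X(\IC)$ above $\Delta$ on which $\dd(\beta\circ\delta)$ is injective. Give $U$ and $(\IR/\IZ)^{4g}$ their Euclidean metrics. The part of $\cA(\IC)$ above the image of $U$ in $\Delta$ is compact, so $\dd\beta$ is bounded on it with respect to $\omega$. This compact set contains $(N\delta)(U)$ for every $N$. Hence all tangent vectors $v$ at points of $U$ satisfy
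\[
\|\dd(N\delta)v\|_\omega\gg\|\dd(\beta\circ N\delta)v\|=N\|\dd(\beta\circ\delta)v\|\gg N\|v\|,
\]
uniformly in $N$. So the four eigenvalues of $(N\delta)^*\omega$ are $\gg N^2$ on $U$, and the integral over $U$ alone is $\gg N^8$.
\end{proof}

\subsection{The height inequality}

\begin{lemma}\label{lem:height}
There are a constant $c_1\ge1$ and a dense Zariski open subset $X^\circ\subseteq X$ such that every $(P_0,P_1,P_2)\in X^\circ$, with image $s$ in $S$, satisfies
\[
h(s)+|P_0|^2\le c_1(1+E),\quad\text{where}\quad E=|P_1-P_0|^2+|P_2-P_0|^2.
\]
\end{lemma}
\begin{proof}
First fix an integer $M\ge2c_0+2$, with $c_0$ as in Lemma~\ref{lem:family}. Then use Lemma~\ref{lem:degrees} to fix $N$ with $(L_N^4)>4M(L_N^3\cdot Y)$. Put $L=L_N$ and $F=F_N$, and write tensor products additively.

We count sections as in the proof of Siu's criterion \cite[Theorem~2.2.15]{Laz}. The bundle $F$ is trivial on $Y$, so for all $m$ and $j$ there is an exact sequence
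\[
0\to H^0(X_N,mL-(j+1)F)\to H^0(X_N,mL-jF)\to H^0(Y,mL|_Y).
\]
A nef line bundle $L$ on an irreducible projective variety of dimension $d$ satisfies $h^0(mL)=(L^d)m^d/d!+O(m^{d-1})$, see \cite[Corollary~1.4.41]{Laz}. Taking $j=0,\ldots,mM-1$ we obtain
\begin{align*}
h^0(X_N,m(L-MF))&\ge h^0(X_N,mL)-mM\,h^0(Y,mL|_Y)\\
&=\bigl((L^4)-4M(L^3\cdot Y)\bigr)\frac{m^4}{24}+O(m^3).
\end{align*}
So some positive multiple of $L-MF$ has a non-zero section. Outside its zero locus, a height attached to $L-MF$ is bounded from below \cite[\S2.3]{BG}. On a dense open subset of $X$ we therefore have
\begin{align*}
Mh(s)&\le h(N(P_1-P_0))+h(N(P_2-P_0))+h(s)+O(1)\\
&\le N^2E+(2c_0+1)h(s)+O(1),
\end{align*}
where the second line is Lemma~\ref{lem:family}(i) applied to the points $N(P_j-P_0)$. By the choice of $M$, and as $N$ is now fixed, we get $h(s)\ll1+E$.

It remains to bound $|P_0|^2$. Lemma~\ref{lem:betti} shows that $\dd\varphi_1$ is injective somewhere, so $\dim\varphi_1(X)=\dim X$. By Lemma~\ref{lem:finite} and the Segre embedding,
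\[
h(P_0)\ll1+h(P_1-P_0)+h(P_2-P_0)+h(s)
\]
on a dense open subset. On the intersection of the two open sets, Lemma~\ref{lem:family}(i) gives $|P_0|^2\ll1+E+h(s)\ll1+E$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}
The variety $X$ is closed in $(\IP^n)^3\times S$ and $S$ is affine. So there is a trihomogeneous polynomial $G$, with coefficients regular on $S$, that vanishes on $X\setminus X^\circ$ but not on all of $X$. Let $e$ bound its three degrees. There are only finitely many $s$ for which $G$ vanishes on all of $\cC_s^3$. Choose $c_2\ge\max\{4c_1,\,e\deg\cC_s\}$ larger than their heights.

Suppose $h(s)\ge c_2$ and $\#\Sigma>c_2$. By B\'ezout's Theorem, a form of degree at most $e$ that vanishes on $\Sigma$ vanishes on the irreducible curve $\cC_s$. So if $G$ vanished on $\Sigma^3$, it would vanish on $\cC_s\times\Sigma^2$, then on $\cC_s^2\times\Sigma$, and then on $\cC_s^3$, which is excluded. Hence $\Sigma^3$ contains a point $(P_0,P_1,P_2)$ of $X^\circ$. As $c_1\le h(s)/2$, Lemma~\ref{lem:height} gives
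\[
h(s)+|P_0|^2\le2c_1E\le c_2\max\{|P_1-P_0|^2,|P_2-P_0|^2\}.
\]
We take $P=P_0$ and for $Q$ one of $P_1$ and $P_2$. \qed

\section{A pencil of curves: counting the points}

We now prove Theorem~\ref{thm:main}. It is enough to treat one base point on each curve. Indeed, $P-O'\in\Gamma$ implies $P-O\in\Gamma+\IZ(O'-O)$, and this group has rank at most $\rho+1$. So a bound $c^{1+\rho}$ for the base point $O$ and all groups gives the bound $c^{2+\rho}\le(c^2)^{1+\rho}$ for every base point $O'$.

\subsection{The non-isotrivial case}
We use the embedding $\cC_s\subseteq\cJ_s$ fixed in \S\ref{sec:review}. Suppose $h(s)\ge c_2$ and let $\Gamma\subseteq\cJ_s(\Qbar)$ be a subgroup of rank $\rho$.

A ball of radius $R$ in $\Gamma\otimes\IR$ can be split into at most $(1+4R/\lambda)^\rho$ pieces of diameter at most $\lambda$. To see this, take a maximal set of its points with mutual distances greater than $\lambda/2$. The closed balls of radius $\lambda/2$ around them cover it, while those of radius $\lambda/4$ are disjoint and lie in a ball of radius $R+\lambda/4$. Now compare volumes.

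Split the unit ball into at most $(1+4\sqrt\kappa)^\rho$ pieces of diameter at most $1/\sqrt\kappa$. We sort the points $P\in\cC_s(\Qbar)\cap\Gamma$ into classes. Those with $|P|^2\le\kappa h(s)$ form the first class. The others are sorted by the piece that contains $P/|P|$. Put $r(P)=(h(s)+|P|^2)^{1/2}$. Then
\begin{equation}\label{eq:class}
r(Q)\le\kappa\,r(P)\quad\text{whenever $P$ and $Q$ are in the same class.}
\end{equation}
For the first class this holds because $r(Q)^2\le(1+\kappa)h(s)\le\kappa^2r(P)^2$. In any other class we have $\langle P,Q\rangle\ge(1-\frac{1}{2\kappa})|P||Q|$, so \eqref{eq:class} follows from Lemma~\ref{lem:family}(ii).

Fix a non-empty class and let $R\ge1$ be the infimum of $r$ on it. By \eqref{eq:class} the class maps into the ball of radius $\kappa R$ around $0$. Split this ball into at most $(1+8\kappa\sqrt{c_2})^\rho$ pieces of diameter at most $R/(2\sqrt{c_2})$. If points $P$ and $Q$ of the class map to the same piece, then
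\[
c_2|P-Q|^2\le R^2/4<h(s)+|P|^2.
\]
So by Proposition~\ref{prop:gap} at most $c_2$ points of the class map to each piece. Summing over all pieces and all classes gives
\[
\#(\cC_s(\Qbar)\cap\Gamma)\le c_2\bigl(1+(1+4\sqrt\kappa)^\rho\bigr)(1+8\kappa\sqrt{c_2})^\rho.
\]
This is a bound of the required form, since $\kappa$ and $c_2$ depend neither on $s$ nor on $\Gamma$.

\subsection{The isotrivial case}
Here the period matrix is locally constant and $S(\IC)$ is connected. By Torelli's Theorem all fibers are isomorphic over $\IC$. Hence the curves $\cC_s$ with $s\in S(\Qbar)$ are all isomorphic over $\Qbar$ to one curve $C$. Theorem~\ref{thm:fixed}, applied to $C$, and the remark on base points give the bound for every $s$ and every base point. Theorem~\ref{thm:main} is proved. \qed

\end{document}
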